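\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\ord}{\mathrm{ord}}
\newcommand{\mult}{\mathrm{mult}}

\title{On nodal sextic fivefolds and elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Cheltsov's theorem that every nodal sextic in $\mathbb{P}^{6}$ is birationally superrigid.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:introduction}

Birational superrigidity\footnote{Call a Fano variety \emph{minimal} if it is terminal, $\mathbb{Q}$-factorial and of Picard rank $1$. A minimal Fano variety is \emph{birationally superrigid} if every birational map from it to a minimal Fano variety is an isomorphism, and it is not birational to a fibration over a base of positive dimension whose general fiber has negative Kodaira dimension.} is a strong form of nonrationality, first found on smooth quartic 3-folds\footnote{We work over $\mathbb{C}$.} (see \cite{IM71}). For arbitrary hypersurfaces of degree $d$ in $\mathbb{P}^{d}$ with isolated ordinary double points, it was established
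\begin{itemize}
\item for $d=6$ by Cheltsov (see \cite{Ch07});
\item for larger $d$, in certain ranges, by de Fernex and Suzuki (see \cite{dF17}, \cite{Su15});
\item for all $d\geqslant 6$ by de Fernex (see \cite{dF21}).
\end{itemize}

Throughout the paper, $X\subset\mathbb{P}^{6}$ is a sextic whose singular points, if any, are isolated ordinary double points, and $H$ is its hyperplane section. The variety $X$ is terminal and factorial (see \cite{CL94}), and $\mathrm{Pic}(X)$ is generated by $H\sim -K_{X}$. Our purpose is a new proof of the main result of \cite{Ch07}.

\begin{theorem}[Cheltsov]
\label{theorem:main}
Every such sextic $X$ is birationally superrigid.
\end{theorem}

\begin{example}
For general quintics $q_{1}$, $q_{2}$, $q_{3}$, the sextic $x_{1}q_{1}+x_{2}q_{2}+x_{3}q_{3}=0$ contains a linear $\mathbb{P}^{3}$ and is singular at $125$ ordinary double points. Theorem~\ref{theorem:main} shows that it is not rational.
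\end{example}

The proof in \cite{Ch07} handles smooth points by the projection theorem of \cite{dFEM03}, and nodes by a separate local analysis based on \cite{Co00}. Both parts need inversion of adjunction and the connectedness theorem. The closest work to ours is \cite{dF21}. For sextics it uses inversion of adjunction, Nadel vanishing, and the projection theorem for Mather discrepancies of \cite{dFM15}.

We use none of these results. We keep the two standard opening steps of both proofs, the Noether--Fano inequality and Pukhlikov's bound for cycles on a smooth hypersurface. After that, one calculation with polynomials treats smooth points and nodes together. To a divisorial valuation we attach five numbers, which measure how well each coordinate is approximated by algebraic functions of the preceding ones. The sum of the last three is at most the discrepancy. Eliminating variables twice, we bound the value of a mobile subsystem of $|nH|$ by $n$ times the same sum.

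Several ideas are borrowed. Projecting the self-intersection of a linear system to a hypersurface is due to Pukhlikov (see \cite{Pu02}). Lemma~\ref{lemma:elimination} is an elementary substitute for the codimension two case of the projection theorems of \cite{dFEM03} and \cite{dFM15}, and its count of colengths of powers is modeled on \cite{dFEM03}. The Jacobian term in Lemma~\ref{lemma:discrepancy} is the difference between the Mather discrepancy and the usual one, which was exploited in \cite{dF17}, \cite{Su15} and \cite{dF21}. Our five numbers are logarithmic radii in the sense of Berkovich, and Lemma~\ref{lemma:forms} is the easy half of a known relation between radii and differentials (see \cite{Te14}, and \cite{FJ04} for surfaces). What appears to be new is the use of these numbers in the rigidity problem, together with the second elimination, which takes the place of inversion of adjunction and vanishing.

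\section{The Noether--Fano inequality.}
\label{section:Noether-Fano}

Let $\pi\colon V\to X$ be a resolution of singularities, and let $E\subset V$ be a prime divisor. We call $E$ a divisor over $X$ with center $\pi(E)$. Its discrepancy $a(E)\geqslant 0$ is its coefficient in $K_{V}-\pi^{*}K_{X}$. For a linear system $\mathcal{M}$ on $X$, we write $\ord_{E}(\mathcal{M})$ for the least value of $\ord_{E}(\pi^{*}D)$ with $D\in\mathcal{M}$.

\begin{theorem}
\label{theorem:Noether-Fano}
If $X$ is not birationally superrigid, then there are an integer $n\geqslant 1$, a linear system $\mathcal{M}\subset|nH|$ without fixed components, and a divisor $E$ over $X$ such that
\begin{equation}
\label{equation:Noether-Fano}
\ord_{E}(\mathcal{M})>n\,a(E).
\end{equation}
\end{theorem}

\begin{proof}
For a non-biregular birational map to a minimal Fano variety, this is the classical inequality (see \cite[Theorem~4.2]{Co95}). We recall the usual argument for fibrations, since ours need not be Mori fiber spaces. We may assume that the fibration is a morphism $\tau\colon V\to B$. Take a very ample divisor $L$ on $B$, and put $\mathcal{M}=\pi_{*}\tau^{*}|L|\subset|nH|$. Then
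$$
nK_{V}+\tau^{*}L\sim\sum\big(n\,a(E)-\ord_{E}(\mathcal{M})\big)E,
$$
where $E$ runs over the $\pi$-exceptional divisors. A general fiber of $\tau$ has no nonzero pluricanonical forms, so some coefficient on the right is negative.
\end{proof}

\section{The bound of Pukhlikov.}
\label{section:Pukhlikov}

Let $Y\subset\mathbb{P}^{5}$ be a smooth hypersurface with hyperplane class $H_{Y}$. The following bound goes back to \cite[Proposition~5]{Pu02}. For the form stated here, see \cite[Remark~4.4]{dFEM03} or \cite[Proposition~2.1]{Su17}.

\begin{theorem}
\label{theorem:Pukhlikov}
Let $k\in\{1,2\}$, and let $\Gamma$ be an effective cycle of codimension $k$ on $Y$ that is rationally equivalent to $mH_{Y}^{k}$. Then $\mult_{S}(\Gamma)\leqslant m$ for every irreducible subvariety $S\subset Y$ of dimension at least $k$.
\end{theorem}

Let $n$, $\mathcal{M}$ and $E$ be as in Theorem~\ref{theorem:Noether-Fano}, and let $W$ be the center of $E$. Take $D_{1},D_{2}\in\mathcal{M}$ without common components, and let $Z$ be the scheme $D_{1}\cap D_{2}$.

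\begin{lemma}
\label{lemma:center}
Every component of $Z$ has multiplicity at most $n^{2}$ in $Z$, and $\dim(W)\leqslant 1$.
\end{lemma}

\begin{proof}
A general hyperplane section $Y$ of $X$ is smooth, and passing from $Z$ to $Z\cap Y$ preserves the multiplicities of components. So the first claim is Theorem~\ref{theorem:Pukhlikov} with $k=2$.

Suppose that $\dim(W)\geqslant 2$. Then $X$ is smooth at the generic point of $W$, and $W\subset Z$ by \eqref{equation:Noether-Fano}. In this situation one has the standard estimate $\ord_{E}(\pi^{*}D_{1})\leqslant a(E)\,\mult_{W}(D_{1})$. Indeed, $E$ is reached by blowing up its successive centers; each blow up has discrepancy at least $1$, and the multiplicities of the proper transforms of $D_{1}$ along these centers do not increase. Thus $\mult_{W}(D_{1})>n$. The divisor $D_{1}\vert_{Y}$ then has multiplicity greater than $n$ along a curve in $W\cap Y$, contrary to Theorem~\ref{theorem:Pukhlikov} with $k=1$.
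\end{proof}

\section{Main inequalities.}
\label{section:inequalities}

Let $E$ be any divisor over $X$. Put $F=\mathbb{C}(X)$, and fix an extension $v$ of the valuation $\ord_{E}$ to the algebraic closure $\overline{F}$. Let $x_{1},\ldots,x_{5}$ be a transcendence basis of $F$ such that $v(x_{i})\geqslant 0$ for all $i$. Put $K_{0}=\mathbb{C}$, $K_{i}=\mathbb{C}(x_{1},\ldots,x_{i})$ and
$$
\delta_{i}=\sup\big\{v(x_{i}-\alpha)\ \big\vert\ \alpha\in\overline{F}\ \text{is algebraic over}\ K_{i-1}\big\}.
$$
Taking $\alpha=0$ gives $\delta_{i}\geqslant v(x_{i})\geqslant 0$. Let $\omega$ be the rational form $dx_{1}\wedge\cdots\wedge dx_{5}$.

\begin{lemma}
\label{lemma:forms}
One has $\delta_{1}+\cdots+\delta_{5}\leqslant\ord_{E}(\omega)+1$. In particular, every $\delta_{i}$ is finite.
\end{lemma}

\begin{proof}
Choose any $\alpha_{i}$ algebraic over $K_{i-1}$, and put $u_{i}=x_{i}-\alpha_{i}$ and $F'=F(\alpha_{1},\ldots,\alpha_{5})$. On $F'$ we have $v=\frac{1}{e}\ord_{E'}$, where $E'$ is a prime divisor on the normalization of $V$ in $F'$ that lies over $E$ with ramification index $e$. Since $d\alpha_{i}$ is a linear combination of $dx_{1},\ldots,dx_{i-1}$, we have
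$$
\omega=du_{1}\wedge\cdots\wedge du_{5}=u_{1}\cdots u_{5}\cdot\frac{du_{1}}{u_{1}}\wedge\cdots\wedge\frac{du_{5}}{u_{5}}.
$$
If $t$ is a local equation of $E'$ at its generic point, then each $du_{i}/u_{i}$ is a regular form plus an integer multiple of $dt/t$. So their wedge product has at most a simple pole along $E'$. By the Hurwitz formula,
$$
e\big(\ord_{E}(\omega)+1\big)=\ord_{E'}(\omega)+1\geqslant e\big(v(u_{1})+\cdots+v(u_{5})\big).
$$
Now take the supremum over the $\alpha_{i}$.
\end{proof}

Let $p\in K_{i-1}[x_{i}]$ be a nonzero polynomial of degree $j$ with leading coefficient $c$. Writing $p=c\prod_{k=1}^{j}(x_{i}-\alpha_{k})$ and $\partial p/\partial x_{i}=\sum_{k=1}^{j}p/(x_{i}-\alpha_{k})$, we obtain
\begin{equation}
\label{equation:polynomial}
v(p)\leqslant v(c)+j\delta_{i}\qquad\text{and}\qquad v\big(\partial p/\partial x_{i}\big)\geqslant v(p)-\delta_{i}.
\end{equation}

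\begin{lemma}
\label{lemma:elimination}
Put $S=\mathbb{C}[x_{1},\ldots,x_{i-1}]$. Let $R\subset F$ be a ring that contains $S[x_{i}]$ and on which $v\geqslant 0$. Let $f,g\in R$ satisfy $v(f),v(g)\geqslant\lambda>0$. Suppose that the $S$-module $R/(f,g)$ is the cokernel of a square matrix over $S$ with determinant $\Delta\ne 0$. Then
$$
\lambda^{2}\leqslant\delta_{i}\,v(\Delta).
$$
\end{lemma}

\begin{proof}
The determinant annihilates the cokernel, so $\Delta\in(f,g)$ and $v(\Delta)>0$. Hence $\mathcal{O}=\{c\in K_{i-1}\mid v(c)\geqslant 0\}$ is a discrete valuation ring. Let $\ell$ be the length of $\mathcal{O}$-modules, rescaled so that $\ell(\mathcal{O}/(c))=v(c)$. Put $R'=R\otimes_{S}\mathcal{O}$ and $I=(f,g)R'$. Diagonalizing the matrix over $\mathcal{O}$ gives $\ell(R'/I)=v(\Delta)$. The $R'/I$-module $I^{k}/I^{k+1}$ is generated by $k+1$ monomials in $f$ and $g$, so for every $m\geqslant 1$ we have
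$$
\ell(R'/I^{m})\leqslant\frac{m(m+1)}{2}\,v(\Delta).
$$

Let $M_{j}\subset R'/I^{m}$ be the $\mathcal{O}$-submodule generated by $1,x_{i},\ldots,x_{i}^{j}$, and put $M_{-1}=0$. Then $M_{j}/M_{j-1}\cong\mathcal{O}/(c_{j})$ for some $c_{j}\ne 0$. So $I^{m}$ contains a polynomial $p\in\mathcal{O}[x_{i}]$ of degree $j$ with leading coefficient $c_{j}$. Since $v\geqslant 0$ on the image of the multiplication map $R'\to F$, we have $v(p)\geqslant m\lambda$. By \eqref{equation:polynomial}, this gives $v(c_{j})\geqslant m\lambda-j\delta_{i}$. Therefore
$$
\ell(R'/I^{m})\geqslant\sum_{j\geqslant 0}\max\{m\lambda-j\delta_{i},0\}\geqslant\int_{0}^{\infty}\max\{m\lambda-s\delta_{i},0\}\,ds.
$$
The left side is finite, so $\delta_{i}>0$ and the integral equals $m^{2}\lambda^{2}/(2\delta_{i})$. Compare the two bounds and let $m\to\infty$.
\end{proof}

\section{The proof of Theorem~\ref{theorem:main}.}
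\label{section:proof}

Suppose that $X$ is not birationally superrigid, and take $n$, $\mathcal{M}$, $E$, $W$ and $Z=D_{1}\cap D_{2}$ as in Section~\ref{section:Pukhlikov}. Put $v=\ord_{E}$ and $N=6n^{2}$. Let $h$ be the equation of $X$, and let $f$ and $g$ be forms of degree $n$ that cut out $D_{1}$ and $D_{2}$. By Lemma~\ref{lemma:center}, the center $W$ is a point or a curve. Pick a point $P\in W$, taking it outside $\mathrm{Sing}(X)$ if $W$ is a curve.

Choose a general linear form $x_{0}$, and then, one after another, general linear forms $x_{1},\ldots,x_{6}$ vanishing at $P$. We work in the chart $x_{0}=1$, where $X$ has coordinate ring $R=\mathbb{C}[x_{1},\ldots,x_{6}]/(h)$. This chart meets $W$, so $v\geqslant 0$ on $R$. Put $h_{j}=\partial h/\partial x_{j}$. The direction $\partial/\partial x_{6}$ is general, so $x_{1},\ldots,x_{5}$ is a transcendence basis of $\mathbb{C}(X)$, and
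\begin{equation}
\label{equation:Jacobian}
v(h_{6})=\min\big\{v(h_{1}),\ldots,v(h_{6})\big\}.
\end{equation}

We first eliminate $x_{5}$ and $x_{6}$. The forms $x_{0},\ldots,x_{3}$ have no common zero on the 3-fold $Z$. Hence the complete intersection ring $\mathbb{C}[x_{0},\ldots,x_{6}]/(h,f,g)$ is a graded free module of rank $N$ over $\mathbb{C}[x_{0},\ldots,x_{3}]$. Let $T$ be the matrix of multiplication by $x_{4}$ in a homogeneous basis. Then
$$
\Phi=\det\big(x_{4}\cdot\mathrm{Id}-T\big)
$$
is a form of degree $N$ that is monic of degree $N$ in $x_{4}$. After we set $x_{0}=1$, the $\mathbb{C}[x_{1},\ldots,x_{4}]$-module $R/(f,g)$ is the cokernel of $x_{4}\cdot\mathrm{Id}-T$.

Consider the roots of $\Phi\in K_{3}[x_{4}]$. The algebra $R/(f,g)\otimes_{\mathbb{C}[x_{1},x_{2},x_{3}]}\overline{K}_{3}$ is a finite product of local Artin algebras. As the characteristic is zero, the length of each factor is the multiplicity of a component of $Z$. The general form $x_{4}$ takes distinct values at the corresponding points, so these lengths are the multiplicities of the eigenvalues of $T$. By Lemma~\ref{lemma:center}, every root of $\Phi$ has multiplicity at most $n^{2}$.

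Next we eliminate $x_{4}$. By what we just proved, for general $c_{j}\in\mathbb{C}$ the polynomial
$$
\Psi=\sum_{j=0}^{n^{2}}c_{j}\frac{\partial^{j}\Phi}{\partial x_{4}^{j}}
$$
has no root in common with $\Phi$. Both polynomials have total degree $N$, so their resultant $\Theta\in\mathbb{C}[x_{1},x_{2},x_{3}]$ with respect to $x_{4}$ is nonzero and has degree at most $N^{2}$. It is the determinant of multiplication by $\Psi$ on the free $\mathbb{C}[x_{1},x_{2},x_{3}]$-module $\mathbb{C}[x_{1},\ldots,x_{4}]/(\Phi)$, and the cokernel of this map is $\mathbb{C}[x_{1},\ldots,x_{4}]/(\Phi,\Psi)$.

Finally, make a general linear change of $x_{1},x_{2},x_{3}$ among themselves. This preserves all of the above. It also ensures that the leading coefficient of $\Theta$ in $x_{3}$ is a constant, and that $x_{1}$ is not constant on $W$ if $W$ is a curve. Extend $v$ and define $\delta_{1},\ldots,\delta_{5}$ for these coordinates as in Section~\ref{section:inequalities}.

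\begin{lemma}
\label{lemma:system}
One has $\ord_{E}(\mathcal{M})\leqslant n(\delta_{3}+\delta_{4}+\delta_{5})$.
\end{lemma}

\begin{proof}
Put $\mu=v(\Phi)-n^{2}\delta_{4}$. By \eqref{equation:polynomial}, we have $v(\Phi),v(\Psi)\geqslant\mu$ and $v(\Theta)\leqslant 36n^{4}\delta_{3}$. If $\mu>0$, then Lemma~\ref{lemma:elimination}, applied with $i=4$ to $\Phi,\Psi\in\mathbb{C}[x_{1},\ldots,x_{4}]$, gives
$$
\mu^{2}\leqslant\delta_{4}\,v(\Theta)\leqslant 36n^{4}\delta_{3}\delta_{4}\leqslant 9n^{4}(\delta_{3}+\delta_{4})^{2}.
$$
So $\mu\leqslant 3n^{2}(\delta_{3}+\delta_{4})$ whatever the sign of $\mu$, and hence $v(\Phi)\leqslant 4n^{2}(\delta_{3}+\delta_{4})$. Now Lemma~\ref{lemma:elimination}, applied with $i=5$ and $\lambda=\ord_{E}(\mathcal{M})>0$ to $f,g\in R$, gives
\[
\ord_{E}(\mathcal{M})^{2}\leqslant\delta_{5}\,v(\Phi)\leqslant 4n^{2}\delta_{5}(\delta_{3}+\delta_{4})\leqslant n^{2}(\delta_{3}+\delta_{4}+\delta_{5})^{2}.\qedhere
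\]
\end{proof}

\begin{lemma}
\label{lemma:discrepancy}
One has $\delta_{3}+\delta_{4}+\delta_{5}\leqslant a(E)$.
\end{lemma}

\begin{proof}
The form $\omega/h_{6}$ generates the canonical sheaf of $X$ in our chart, so $\ord_{E}(\omega)=a(E)+v(h_{6})$. By Lemma~\ref{lemma:forms}, it is enough to show that
$$
\delta_{1}+\delta_{2}\geqslant 1+v(h_{6}).
$$

Suppose that $W=P$. Let $b\geqslant 1$ be the least value of $v$ on the maximal ideal of $\mathcal{O}_{X,P}$. The functions $h_{1},\ldots,h_{6}$ generate the unit ideal of this ring if $P$ is smooth, and the maximal ideal if $P$ is a node. Either way $v(h_{6})\leqslant b$ by \eqref{equation:Jacobian}. Thus $\delta_{1}+\delta_{2}\geqslant v(x_{1})+v(x_{2})\geqslant 2b\geqslant 1+v(h_{6})$.

Suppose that $W$ is a curve. Then $v(h_{6})=0$ by \eqref{equation:Jacobian}, because $X$ is smooth at $P$. Since $x_{1}$ is not constant on $W$, the valuation $v$ is trivial on $K_{1}$, and hence on $\overline{K}_{1}$. Let $p\in K_{1}[x_{2}]$ be the minimal polynomial of $x_{2}\vert_{W}$ over $K_{1}\subset\mathbb{C}(W)$. It vanishes on $W$, so $v(p)\geqslant 1$. Its roots are distinct, so their differences have value $0$. Therefore at most one factor $x_{2}-\alpha$ of $p$ has positive value, which gives $\delta_{2}\geqslant v(p)\geqslant 1$.
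\end{proof}

Lemmas~\ref{lemma:system} and~\ref{lemma:discrepancy} give $\ord_{E}(\mathcal{M})\leqslant n\,a(E)$. This contradicts \eqref{equation:Noether-Fano}, and Theorem~\ref{theorem:main} follows.

\end{document}
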